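\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,booktabs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\artanh}{artanh}

\title{A proof of Borcea's variance conjecture for all exponents $r\ge3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borcea conjectured that every zero of a complex polynomial lies within
distance $\sigma_r$ of a critical point, where $\sigma_r$ is the
$r$-variance of the zeros and $r\ge1$. The case $r=\infty$ is Sendov's
conjecture, and the case $r=2$ was recently settled by extensive interval
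computations. We prove the conjecture for every $r\ge3/2$ and every degree,
and we determine the cases of equality. The proof transfers weights from the
critical points to the zeros by a determinant inequality and controls the
argument of the derivative by the Schwarz--Pick lemma. It uses no
computer-assisted verification.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a polynomial of degree $n\ge2$ with zeros $z_0,\ldots,z_{n-1}$,
repeated according to multiplicity. Its $r$-variance is
\[
\sigma_r(p):=\min_{c\in\mathbb C}
\Bigl(\frac1n\sum_i|z_i-c|^r\Bigr)^{1/r},\qquad 1\le r<\infty,
\]
and $\sigma_\infty(p)$ is the radius of the smallest disk containing the
zeros. Sendov's conjecture says that each zero is within distance
$\sigma_\infty(p)$ of a critical point. It was proved by Tao \cite{Tao22} in
large degrees and by Mazur \cite{Maz26} in all degrees; see also
\cite{Tao26,Bor26}. Zhang then proved two strengthenings for zeros in a
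disk: the quadratic Tang--Zhang inequality \cite{Zha26a} and Schmeisser's
conjecture \cite{Zha26c}.

Borcea \cite[Conjecture~1]{KPPSS11} predicted that the disk is unnecessary,
and that only the average spread of the zeros matters.

\begin{conj}[Borcea]\label{conj}
Let $1\le r\le\infty$. For every zero $a$ of a polynomial $p$ of degree
$n\ge2$, there is a critical point $\zeta$ of $p$ with
$|a-\zeta|\le\sigma_r(p)$.
\end{conj}

The statement becomes stronger as $r$ decreases. Table~\ref{tab:known} lists
the main earlier results. The two proofs for $r=2$ rely on computer
certificates, for $4\le n\le2047$ in \cite{BF26} and for $4\le n\le10^5$ in
\cite{Zha26b}. Both start from second-moment identities at the centroid,
which are not available for $r<2$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|l|}
\hline
Exponent & Degree & Reference\\
\hline
$r\ge1$ & $n\le3$ & Khavinson, Pereira, Putinar, Saff and Shimorin
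\cite[Section~4]{KPPSS11}\\
$r=\infty$ & all & Mazur \cite{Maz26}\\
$r\ge2$ & all & Bouthat and Fallat \cite{BF26}; Zhang \cite{Zha26b}\\
\hline
\end{tabular}
\caption{Known cases of Conjecture~\ref{conj}.}\label{tab:known}
\end{table}

\begin{thm}\label{thm:main}
Let $3/2\le r\le\infty$, and let $a$ be a zero of a polynomial $p$ of degree
$n\ge2$. Then
\[
\min_{p'(\zeta)=0}|a-\zeta|\le\sigma_r(p).
\]
Equality holds if and only if $p$ is a constant multiple of $(z-b)^n-c$ for
some $b,c\in\mathbb C$.
\end{thm}

The ratio $\sigma_{3/2}/\sigma_2$ can be arbitrarily small: it has order
$n^{-1/6}$ for $z^{n-1}(z-1)$. We use only the first line of
Table~\ref{tab:known}, and our numerical work consists of evaluating
elementary functions at a short list of points. Thus we also obtain a proof
of the case $r=2$ that needs no certificates.

Write $H(p)$ for the convex hull of the zeros of $p$. Grozev and Nikolov
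\cite[Proposition~2]{GN26} showed that every critical point is within
distance $\sigma_1(p)$ of a zero. Together with Theorem~\ref{thm:main} and
the Gauss--Lucas theorem, this gives the following.

\begin{cor}
The Hausdorff distance between the zero sets of $p$ and $p'$ is at most
$\sigma_{3/2}(p)$. So is the Hausdorff distance between $H(p)$ and $H(p')$.
\end{cor}

\begin{rem}
We do not settle the range $1\le r<3/2$. The value $3/2$ enters through its
conjugate exponent. If $\xi=\pm1$ is a random sign with mean $\kappa$, then
$\E|\xi-\kappa|^3=1-\kappa^4\le1$, whereas any higher moment exceeds one for
small $\kappa\ne0$. Lemma~\ref{lem:moment} is a weighted form of this
inequality.
\end{rem}

\subsection{Notation}\label{sec:notation}
Until Section~\ref{sec:end}, $p$ is monic of degree $n\ge4$ and $a=z_0$ is a
simple zero. Put $m=n-1$, $k=m/2$ and $\sigma=\sigma_{3/2}(p)$. Let
$\zeta_1,\ldots,\zeta_m$ be the critical points. As in \cite{Zha26c}, set
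\[
q_j:=\frac1{a-\zeta_j},\qquad \mu:=\frac1m\sum_jq_j,\qquad
s:=\frac1m\sum_j|q_j|^2 .
\]
After a rotation and a dilation, we may assume that
\begin{equation}\label{eq:normal}
\max_j|q_j|=1,\qquad \mu\ge0 .
\end{equation}
We must show that $\sigma\le1$ forces $\mu=1$. Define
\[
u:=\frac{\mu^2}s\in[0,1],\qquad \eps:=1-u,\qquad T:=\frac\mu s,\qquad
\gamma:=a-T,
\]
\[
F(\tau):=\prod_{j=1}^m(1-\tau q_j),\qquad Z:=n\int_0^1F(Tt)\dd t .
\]
We have $p'(a)=n/\prod_jq_j$ and $F(\tau)=p'(a-\tau)/p'(a)$. Integrating
$p'$ from $a$ to any point $c$ gives the identity
\begin{equation}\label{eq:origin}
\prod_{j=1}^mq_j\prod_{i=1}^m(c-z_i)=n\int_0^1F((a-c)t)\dd t
\end{equation}
of \cite{Maz26,Tao26}. For $c=\gamma$, both sides equal $Z$. Finally, for
$w\in\mathbb C^m$ let $E_l(w)$ be the $l$th elementary symmetric function
divided by $\binom ml$. The beta integral gives
\begin{equation}\label{eq:beta}
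n\int_0^1\prod_{j=1}^m(1-t+tw_j)\dd t=\sum_{l=0}^mE_l(w).
\end{equation}

\subsection{High-level description of the proof}
The point $\gamma$ is the centroid of the critical points for the weights
$|q_j|^2$. The idea of evaluating $p$ at such a point comes from Zhang's
proof of Schmeisser's conjecture \cite{Zha26c}. There the value is bounded
by reflection in the unit circle, which we have to replace.

\medskip\noindent
$\bullet$\enspace\textbf{Step I. Moving the weights to the zeros.}
We express $\gamma$ as a weighted centroid of the zeros, with a lower bound
for the product of the weights. H\"older's inequality then bounds $|Z|$ from
above in terms of $n$, $u$ and $s$ alone, provided that $s\ge1/4$. The
position of $a$ drops out of the problem.

\medskip\noindent
$\bullet$\enspace\textbf{Step II. Small $s$.}
If $s\le1/4$, we apply \eqref{eq:origin} at the centre that defines $\sigma$
and use an inequality for symmetric means.

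\medskip\noindent
$\bullet$\enspace\textbf{Step III. Intermediate $s$.}
If $s$ is not close to one, the bound from Step~I is exponentially small in
$n$. Comparing $F(\tau)$ with $(1-\mu\tau)^m$ gives a contradiction.

\medskip\noindent
$\bullet$\enspace\textbf{Step IV. Large $s$.}
This range contains the extremal polynomials. The Schwarz--Pick lemma
confines $\log F(\tau)$ to an explicit disk. As a result, $\Rea F$ can be
negative only on a final interval, where $|F|$ is small.

\subsection{Organization of the paper}
Steps~I--IV occupy Sections~\ref{sec:weights}--\ref{sec:argument}.
Section~\ref{sec:end} assembles the proof of Theorem~\ref{thm:main}.

\section{A weighted product inequality}\label{sec:weights}

The next lemma starts from the matrix model of Pereira \cite{Per03} and
Malamud \cite{Mal05}. The determinant estimate is modelled on the bound of
Grone and Merris \cite{GM88} for the number of spanning trees.

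\begin{lem}[Transfer of weights]\label{lem:transfer}
There are $\omega_0,\ldots,\omega_m\in(0,1]$ such that
\begin{equation}\label{eq:weights}
\frac1n\sum_i\omega_i=s,\qquad \sum_i\omega_i(z_i-\gamma)=0,\qquad
\prod_i\omega_i\ge s\prod_j|q_j|^2 .
\end{equation}
Moreover, $\frac1m\sum_j|\zeta_j-c|^{3/2}\le\frac1n\sum_i|z_i-c|^{3/2}$ for
every $c\in\mathbb C$.
\end{lem}

\begin{proof}
Let $D=\operatorname{diag}(z_i)$ and $\mathbf e=n^{-1/2}(1,\ldots,1)^{\top}$.
By Cramer's rule, the compression of $D$ to $\mathbf e^\perp$ has
characteristic polynomial $p(z)\,\mathbf e^*(z-D)^{-1}\mathbf e=p'(z)/n$.
Choose an orthonormal basis $\mathbf v_1,\ldots,\mathbf v_m$ of
$\mathbf e^\perp$ in which it is triangular with diagonal $(\zeta_j)$, and
put $S_{ji}=|\mathbf v_j(i)|^2$. Then
\[
\zeta_j=\sum_iS_{ji}z_i,\qquad \sum_iS_{ji}=1,\qquad \sum_jS_{ji}=\frac mn .
\]
The last assertion follows by convexity. Set
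$\omega_i=\frac nm\sum_jS_{ji}|q_j|^2$. These numbers lie in $(0,1]$ and
have mean $s$. Since $\zeta_j-\gamma=T-1/q_j$,
\[
\sum_i\omega_i(z_i-\gamma)=\frac nm\sum_j|q_j|^2(\zeta_j-\gamma)=n(sT-\mu)=0 .
\]

Let $\Omega=\sum_j|q_j|^2\mathbf v_j\mathbf v_j^*$ and $J=\prod_j|q_j|^2$.
Then $\Omega_{ii}=m\omega_i/n$. The adjugate of $\Omega$ is
$J\mathbf e\mathbf e^*$, so every principal minor of order $m$ equals $J/n$.
The matrix with entries $\Omega_{il}/\sqrt{\Omega_{ii}\Omega_{ll}}$ is
positive semidefinite, with rank $m$ and trace $n$. The sum of its principal
minors of order $m$ is the product of its nonzero eigenvalues, and is
therefore at most $(n/m)^m$. Hence
\[
\frac Jn\cdot\frac{ms}{\prod_i\Omega_{ii}}\le\Bigl(\frac nm\Bigr)^m,
\]
which is the product inequality in \eqref{eq:weights}.
\end{proof}

Define
\[
\lambda(s):=\frac{3}{4\sqrt s}\,\ee^{4s/3-1}\quad(1/4\le s\le3/4),\qquad
\lambda(s):=\sqrt s\quad(3/4\le s\le1).
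\]

\begin{lem}[A third-moment inequality]\label{lem:moment}
Let $\xi$ be a random variable in $[-1,1]$ with $\E\xi^2=s\ge1/4$ and
$\E\xi=\kappa s\ge0$. Then $Y=\xi(1-\kappa\xi)$ satisfies
\[
\E|Y|^3\le1,\qquad
\E|Y|^3\le\lambda(s)\exp\bigl(3s(\kappa-\log(1+\kappa))\bigr).
\]
\end{lem}

\begin{proof}
We have $\E Y=0$ and $\E(1-\kappa\xi)^2=1-\kappa^2s$; in particular
$\kappa\le2$. Also $-A\le Y\le B$, where $A=1+\kappa$, and $B=1-\kappa$ for
$\kappa\le1/2$, while $B=1/(4\kappa)$ for $\kappa\ge1/2$. The positive and
negative parts of $Y$ have equal means, so
\begin{equation}\label{eq:third}
\E|Y|^3\le\frac{A^2+B^2}2\,\E|Y|,\qquad
\E|Y|\le\min\Bigl\{\frac{2AB}{A+B},\sqrt{s(1-\kappa^2s)}\Bigr\}.
\end{equation}
The two bounds for $\E|Y|$ follow from convexity and from the
Cauchy--Schwarz inequality.

\emph{Step 1. The first inequality.}
For $\kappa\le1/2$, \eqref{eq:third} gives $\E|Y|^3\le1-\kappa^4$. For
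$\kappa\ge1/2$, the inequality $(A^2+B^2)AB\le A+B$ is equivalent to
\[
\frac{1+\kappa}{16\kappa^2}\le\kappa+\kappa^2-\kappa^3 .
\]
On $[0.5,1.57]$ the left side is convex, the right side is concave, and the
inequality holds at both endpoints. For $\kappa\ge1.57$, use
$|Y|^3\le A(1-\kappa\xi)^2$ to get $\E|Y|^3\le(1+\kappa)(1-\kappa^2/4)\le1$.

\emph{Step 2. The second inequality.}
Put $\psi=\kappa^2/2+3(\kappa-\log(1+\kappa))$. We claim that
$(A^2+B^2)/2\le1+3\psi/4$. For $\kappa\le1/2$, the left side is $1+\kappa^2$
and $\psi\ge3\kappa^2/2$. For $1/2\le\kappa\le2$, the claim reads
\[
N(\kappa):=\frac12+\frac{5\kappa}4-\frac{\kappa^2}8-\frac94\log(1+\kappa)
\ge\frac1{32\kappa^2}.
\]
Both sides decrease, because $N'(\kappa)=-(2-\kappa)^2/(4+4\kappa)$. At
$\kappa=0.6,\,0.8,\,1.1,\,2$, the left side exceeds
$0.147,\,0.097,\,0.054,\,0.028$. At $\kappa=0.5,\,0.6,\,0.8,\,1.1$, the right
side is at most $0.125,\,0.087,\,0.049,\,0.026$. This proves the claim. By
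\eqref{eq:third} and $1-\kappa^2s\le\ee^{-\kappa^2s}$,
\[
\ee^{-3s(\kappa-\log(1+\kappa))}\,\E|Y|^3
\le\sqrt s\,(1+3\psi/4)\,\ee^{-s\psi}.
\]
The maximum of the right side over $\psi\ge0$ is $\lambda(s)$.
\end{proof}

\begin{lem}[Necessary inequalities]\label{lem:necessary}
If $\sigma\le1$ and $s\ge1/4$, then
\begin{align}
\sqrt u\,|Z|&\le\lambda(s)^{n/3},\label{eq:first}\\
|Z|&\le\min\bigl\{(n/m)^ms^{-1/2},\ 0.85\,n\bigr\}.\label{eq:second}
\end{align}
\end{lem}

\begin{proof}
Put $h_i=\sqrt{\omega_i}$ and $d_i=h_i|z_i-\gamma|$. Choose $V_i$ with
$|V_i|=h_i$ and $d_iV_i=\theta\omega_i(z_i-\gamma)$, where the unimodular
constant $\theta$ makes $\frac1n\sum_iV_i=\kappa s$ with $\kappa\ge0$. By
\eqref{eq:weights}, $\sum_id_iV_i=0$, and the numbers
$X_i=V_i-\kappa\omega_i$ have sum zero. Hence, for every $c\in\mathbb C$,
\[
\sum_id_i=\theta\sum_i\overline{V_i}(z_i-\gamma)
=\theta\sum_i\overline{X_i}(z_i-\gamma)
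=\theta\sum_i\overline{X_i}(z_i-c).
\]
Pick $i$ uniformly at random, and then let $\xi=\pm h_i$ have conditional
mean $\Rea V_i$. This variable satisfies the hypotheses of
Lemma~\ref{lem:moment}, and $|X_i|^2=\E(Y^2\mid i)$. The inequalities of
H\"older and Jensen now give
\begin{equation}\label{eq:holder}
\frac1n\sum_id_i\le\Bigl(\frac1n\sum_i|X_i|^3\Bigr)^{1/3}\sigma
\le(\E|Y|^3)^{1/3}.
\end{equation}
On the other hand, \eqref{eq:origin}, \eqref{eq:weights} and $d_0=h_0T$ give
\begin{equation}\label{eq:product}
\sqrt s\,|Z|\le h_0\prod_{i=1}^md_i,\qquad \sqrt u\,|Z|\le\prod_{i=0}^md_i .
\end{equation}

Let $\beta=\kappa/(1+\kappa)$ and $t_i=1+\beta\Rea V_i>0$, so that
$\sum_it_id_i=\sum_id_i$. For $|x|\le1$, the power series of the logarithm
shows that $\log(1+\beta x)\ge\beta x+(\beta+\log(1-\beta))x^2$. Therefore
\[
\frac1n\sum_i\log t_i\ge s\bigl(\beta\kappa+\beta+\log(1-\beta)\bigr)
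=s(\kappa-\log(1+\kappa)).
\]
Apply the arithmetic--geometric mean inequality to the numbers $t_id_i$. By
\eqref{eq:holder} and Lemma~\ref{lem:moment}, we get
$\prod_id_i\le\lambda(s)^{n/3}$, which proves \eqref{eq:first}.

We also have $\sum_id_i\le n$ and $T\ge\sqrt u$. The function
$h(n-h\sqrt u)^m$ increases on $[0,1]$, so \eqref{eq:product} yields
\[
\sqrt s\,|Z|\le(n/m)^m(1-\sqrt u/n)^m\le(n/m)^m\ee^{-3\sqrt u/4}.
\]
This gives the first bound in \eqref{eq:second}. Some $q_j$ has modulus one.
Since the numbers $q_l-\mu$ have sum zero,
$|q_j-\mu|^2\le(m-1)(s-\mu^2)$. Thus
\[
s^{-1/2}\le\sqrt{m-1}+\sqrt u\le\sqrt{m-1}\,\ee^{3\sqrt u/4},
\]
and $|Z|\le(n/m)^m\sqrt{m-1}$. This is less than $0.85\,n$: check
$m=3,4,5,6$ directly, and use $(n/m)^m<\ee$ for $m\ge7$.
\end{proof}

\section{Small second moments}\label{sec:small}

\begin{lem}[A sum of symmetric means]\label{lem:symmetric}
If $w\in\mathbb C^m$ and $\delta:=\frac1m\sum_j|w_j|\le0.63$, then
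\[
\Bigl|(1-E_1(w))\sum_{l=0}^mE_l(w)\Bigr|>\frac1{10}.
\]
\end{lem}

\begin{proof}
We may assume $\delta>0$. Write $E_l=E_l(w)$ and
$e_l=E_l(|w_1|,\ldots,|w_m|)$. For $1\le l<m$, expanding $E_1E_l$ gives the
classical identity
\[
E_1E_l-E_{l+1}=\frac l{2m}\,
\operatorname*{mean}_{i\ne j}\,(w_i-w_j)^2E_{l-1}^{(ij)},
\]
where $E_{l-1}^{(ij)}$ is the symmetric mean of the other $m-2$ variables.
Applied to the moduli, it shows that $e_l/\delta^l$ is nonincreasing. Since
$|w_i-w_j|^2\le(|w_i|-|w_j|)^2+4|w_iw_j|$, it also gives
\[
|E_1E_l-E_{l+1}|\le\delta e_l-e_{l+1}+\frac{2l}me_{l+1}.
\]
Now $(1-E_1)\sum_lE_l=1-E_1E_m-\sum_{l=1}^{m-1}(E_1E_l-E_{l+1})$. Hence
\[
\Bigl|(1-E_1)\sum_{l=0}^mE_l\Bigr|\ge\sum_{l=0}^m\alpha_le_l,\qquad
\alpha_l:=1-\delta-\frac{2\max\{l-1,0\}}m .
\]
By Abel summation, the right side is a convex combination of the partial
sums of $\sum_l\alpha_l\delta^l$. As $\alpha_l$ is nonincreasing, the
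smallest partial sum is the first or the last. The first is
$1-\delta\ge0.37$. We have $(l-1)\delta^l\le0.51$ and
$\sum_{l\ge2}(l-1)\delta^l\le2.9$, so the last is at least
\[
1-0.63^{\,n}-\frac{\min\{1.02(m-1),\,5.8\}}m .
\]
This exceeds $1/10$ for $3\le m\le7$, and it increases for $m\ge7$.
\end{proof}

\begin{lem}[Exclusion of small $s$]\label{lem:small}
If $\sigma\le1$, then $s>1/4$.
\end{lem}

\begin{proof}
Suppose that $s\le1/4$. Let $c$ attain the minimum defining $\sigma$, so that
$|p(c)|\le1$. Put $w_j=(c-\zeta_j)q_j=1-(a-c)q_j$. By H\"older's inequality
and Lemma~\ref{lem:transfer},
\[
\frac1m\sum_j|w_j|\le\Bigl(\frac1m\sum_j|q_j|^3\Bigr)^{1/3}\le s^{1/3}<0.63 .
\]
By \eqref{eq:origin} and \eqref{eq:beta}, the quantity in
Lemma~\ref{lem:symmetric} equals $\mu|p(c)|\prod_j|q_j|$. This is at most
$s^{n/2}\le1/16$, a contradiction.
\end{proof}

\section{Bounds for the centred product}\label{sec:centred}

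Comparisons of $F(\tau)$ with $(1-\mu\tau)^m$ appear in
\cite{Zha26a,BF26,Zha26c}. In the following version the error can be
integrated in closed form. Put
\[
C_m:=\Bigl(\frac m{m-1}\Bigr)^{(m-1)/2},\qquad c_n:=\frac{2nC_m}{n+1}.
\]
The sequence $c_n$ increases to $2\sqrt\ee<3.3$.

\begin{lem}[A centred product estimate]\label{lem:centred}
Let $0<u<1$, and write $\eps=\ee^{-2y/n}$. Then
\[
|Z|\ge\frac{1-\ee^{-2y}}u
\Bigl(1-c_n\sqrt\eps\,\min\Bigl\{\frac y6,\frac6{25}\Bigr\}\Bigr).
\]
\end{lem}

\begin{proof}
For $0<t\le1$, the numbers $f_j=1-Ttq_j$ have mean $d=1-ut$ and mean squared
modulus $B=d^2+u\eps t^2\le d$. Let $P=\prod_jf_j$ and
$P_j=\prod_{l\ne j}f_l$, and put $R=d\,P'+muP$. Since $tf_j'=f_j-1$, we have
$tR=\sum_j(f_j-d)P_j$. As $\sum_j(f_j-d)f_jP_j=0$, it follows that
\[
BtR=\sum_j(f_j-d)(B-df_j)P_j .
\]
The two factors in parentheses have mean squared moduli $u\eps t^2$ and
$Bu\eps t^2$. By the arithmetic--geometric mean inequality,
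$|P_j|\le C_mB^{(m-1)/2}$. Thus
\[
|R|\le C_m\,mu\eps\,t\,B^{k-1}\le C_m\,mu\eps\,t\,d^{k-1}.
\]
Put $Z_0=(1-\eps^n)/u$. From $(P/d^m)'=R/d^n$ and Fubini's theorem,
\[
Z=Z_0+\frac1u\int_0^1R\,\bigl(1-(\eps/d)^n\bigr)\dd t .
\]
Substituting $x=d$ and using $n=2k+1$, we obtain
\[
|Z-Z_0|\le\frac{C_mm\eps}{u^2}\int_\eps^1(1-x)(x^{k-1}-\eps^nx^{-k-2})\dd x
=\frac{4C_m\eps}{(n+1)u}\,(Z_0-n\eps^k).
\]
Here $n\eps^k/Z_0=n\sinh(y/n)/\sinh y\ge y/\sinh y$, and
$\eps/u=\sqrt\eps/(2\sinh(y/n))\le n\sqrt\eps/(2y)$. Hence
\[
|Z-Z_0|\le c_n\sqrt\eps\,Z_0\Bigl(\frac1y-\frac1{\sinh y}\Bigr).
\]
The last factor is at most $y/6$, because $y/\sinh y\ge1-y^2/6$. To bound it
by $6/25$, it suffices to show that $(1/y-6/25)\ee^y\le2$ for $y\ge1.44$.
This function increases only on $[5/3,5/2]$, and its values at $1.44$ and
$5/2$ are less than $1.95$.
\end{proof}

Set
\[
s_3:=4/5,\qquad s_m:=0.69\quad(4\le m\le10),\qquad s_m:=3/4\quad(m\ge11).
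\]

\begin{lem}[Exclusion of intermediate $s$]\label{lem:middle}
If $\sigma\le1$, then $s>s_m$.
\end{lem}

\begin{proof}
Otherwise $1/4<s\le s_m$ by Lemma~\ref{lem:small}. The function
$\log\lambda$ is convex on $[1/4,3/4]$, and
$\lambda(1/4)<\lambda(0.69)<0.834$. Hence $\lambda(s)\le\lambda(s_m)$.
Lemma~\ref{lem:necessary} gives $|Z|\le0.85\,n$ and
\begin{equation}\label{eq:targets}
\begin{array}{c|ccccc}
n&4&5&6&7\le n\le11&n\ge12\\\hline
\sqrt u\,|Z|\le&0.862&0.739&0.696&0.655&0.563 .
\end{array}
\end{equation}
If $u=0$ then $Z=n$, and if $u=1$ then $Z=1$. Thus $0<u<1$.

\emph{Case 1: $n=4$.}
Write $1-Tq_j=\eps+v_j$. The $v_j$ have mean zero and mean squared modulus
$u\eps\le1/4$, so $|v_1v_2v_3|\le u\eps/2$. By \eqref{eq:beta},
\[
Z=1+\eps+\eps^2+\eps^3-\frac{1+3\eps}6\sum_jv_j^2+v_1v_2v_3 .
\]
Therefore $|Z|\ge1+\eps^2/2+5\eps^3/2\ge1+3\eps^3$, and $|Z|\le3.4$ forces
$\eps<0.93$. Let $f(\eps)=(1-\eps)(1+3\eps^3)^2$. On $[0,1/2]$ we have
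$f\ge1-\eps+3\eps^3\ge7/9$. The derivative $f'$ has the sign of
$18\eps^2-21\eps^3-1$, so on $[1/2,1]$ the function $f$ first increases and
then decreases. Since $f(0.93)>0.81$, we conclude that
$\sqrt u\,|Z|\ge\sqrt{7/9}>0.88$, contrary to \eqref{eq:targets}.

\emph{Case 2: $n\ge5$ and $y\le0.8$.}
Since $u\le2y/n$, Lemma~\ref{lem:centred} gives
\[
|Z|\ge\frac{n\chi(y)}{\sqrt{2y}},\qquad \sqrt u\,|Z|\ge\sqrt n\,\chi(y),\qquad
\chi(y):=\frac{(1-\ee^{-2y})(1-0.55y)}{\sqrt{2y}} .
\]
The first bound decreases in $y$ and exceeds $0.85\,n$ at $y=0.1$, so
$y>0.1$. The function $\chi$ is log-concave on $[0.1,0.8]$, because
$\sinh y\le\sqrt2\,y$ there, and it exceeds $0.35$ at both endpoints. Thus
$\sqrt u\,|Z|>0.78$, contrary to \eqref{eq:targets}.

\emph{Case 3: $n\ge5$ and $y\ge0.8$.}
For $0\le c\le1$, we have $c\sqrt\eps+\sqrt{1-c^2}\sqrt u\le1$. Hence
\[
\sqrt u\,|Z|\ge(1-\ee^{-2y})\sqrt{1-c_n^2\min\{y/6,\,6/25\}^2}.
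\]
The right side is log-concave on $[0.8,1.44]$ and increases afterwards. At
$y=0.8$, it exceeds $0.749$ for $n=5$ and $0.716$ for every $n$. At
$y=1.44$, it exceeds $0.743$ for $n=5$, $0.722$ for $n=6$, $0.667$ for
$n\le11$, and $0.576$ for every $n$. This again contradicts
\eqref{eq:targets}.
\end{proof}

\section{The argument of the derivative}\label{sec:argument}

Throughout this section, assume that $\eta:=1-\mu>0$ and $s\ge s_m$. No
hypothesis on $\sigma$ is needed.

\subsection{A disk for the logarithm}
For $0\le\tau<1$, define
\[
L(\tau):=(1-\tau)^{k(1+\mu)}(1+\tau)^{k(1-\mu)},\qquad
U(\tau):=(1-2\mu\tau+\tau^2)^k,\qquad \rho:=\frac12\log\frac UL .
\]
Note that
\begin{equation}\label{eq:L}
L(\tau)=(1-\tau)^m\ee^{m\eta\artanh\tau}\ge(1-\tau)^m(1+m\eta\tau).
\end{equation}

\begin{lem}[Positivity of the real part]\label{lem:pick}
The function $\rho$ is increasing, and
\begin{equation}\label{eq:rho}
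\rho(\tau)\le\min\Bigl\{-k\log(1-\tau^2),\
\frac k2\log\Bigl(1+\frac{2\eta\tau}{(1-\tau)^2}\Bigr)\Bigr\}.
\end{equation}
If $\rho(\tau)\le1$, then $\Rea F(\tau)\ge L(\tau)$. If
$\rho(\tau)\le\pi/2$, then $\Rea F(\tau)\ge0$.
\end{lem}

\begin{proof}
Differentiation gives
\[
0\le\rho'(\tau)=\frac{m(1-\mu^2)\tau}{(1-\tau^2)(1-2\mu\tau+\tau^2)}
\le\frac{m\tau}{1-\tau^2}.
\]
This and $L\ge(1-\tau)^m$ prove \eqref{eq:rho}.

For $|z|<1$, the function $\frac1m\sum_j(1-zq_j)^{-1}$ has real part greater
than $1/2$. By Schwarz's lemma it equals $1/(1-z\phi(z))$, where $\phi$ is
holomorphic, $|\phi|\le1$ and $\phi(0)=\mu$. By the Schwarz--Pick lemma,
$\phi(\tau)$ lies in the disk with diameter
$[\frac{\mu-\tau}{1-\mu\tau},\frac{\mu+\tau}{1+\mu\tau}]$. Therefore
$F'/F=-m\phi/(1-\tau\phi)$ lies in the disk with diameter $[L'/L,U'/U]$.
Integrating, we find that
\[
F=L\,\ee^{\alpha+i\beta},\qquad (\alpha-\rho)^2+\beta^2\le\rho^2 .
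\]
In particular $\alpha\ge0$ and $|\beta|\le\rho$, which proves the last
assertion. If $\rho\le1$, then $\beta^2\le2\alpha-\alpha^2$, and so
$\cos\beta\ge1-\alpha+\alpha^2/2\ge\ee^{-\alpha}$.
\end{proof}

\subsection{The initial interval and the tail}
Define constants depending only on $m$ by
\[
\tau_1:=\sqrt{1-\ee^{-2/m}},\qquad \tau_2:=\sqrt{1-\ee^{-\pi/m}},\qquad
y_i:=1-\tau_i,
\]
\[
x_i:=\frac{y_i^2}2\Bigl(\frac1{(1-\tau_i^2)^2}-1\Bigr)
=\frac{\tau_i^2(2-\tau_i^2)}{2(1+\tau_i)^2}.
\]
If $\eta\tau_i\ge x_i$, put $b_i=\tau_i$. Otherwise, let $b_i\in(\tau_i,1)$
solve $\eta b_i=x_i(1-b_i)^2/y_i^2$. By \eqref{eq:rho},
\begin{equation}\label{eq:b}
\rho(b_1)\le1,\qquad \rho(b_2)\le\pi/2 .
\end{equation}
For $0\le b\le1$, let
\begin{equation}\label{eq:Psi}
\Psi(b):=n\int_0^b(1-\tau)^m(1+m\eta\tau)\dd\tau
=1-(1-b)^n+\frac{m\eta}{m+2}\bigl(1-(1-b)^n(1+nb)\bigr).
\end{equation}
The integrand decreases, so $\Psi$ is concave.

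\begin{lem}[The initial interval]\label{lem:initial}
We have $\Psi(b)>1$ whenever $\max\{\mu,3/(2n)\}\le b\le1$. Moreover,
\[
\Psi(b_1)\ge1+g_m\eta,\qquad
g_m:=\frac m{m+2}-y_1^n\Bigl(m+\frac{\tau_1}{x_1}\Bigr).
\]
\end{lem}

\begin{proof}
In the first case $(1-b)^n(1+nb)\le2.5\,\ee^{-1.5}$, so the last term of
\eqref{eq:Psi} exceeds $0.265\,\eta$. Using $1-b\le\eta$ and
$\log(1-b)\le-b-b^2/2$, we also get
\[
(1-b)^n\le\eta\exp\Bigl(-\frac32+\frac3{8n}+\frac9{8n^2}\Bigr)<0.263\,\eta .
\]
This proves the first assertion. For the second, note that
$\eta b_1\ge x_1(1-b_1)^2/y_1^2$ and $b_1\ge\tau_1\ge1/m$. Since
$b(1-b)^{m-1}$ decreases for $b\ge1/m$, we obtain
$(1-b_1)^n\le\eta\tau_1y_1^n/x_1$. Now use $1+nb_1\le m+2$ in
\eqref{eq:Psi}.
\end{proof}

Let $\mathcal T:=n\int_{b_2}^T|F|\dd\tau$ if $T>b_2$, and $\mathcal T:=0$
otherwise. Put
\[
K:=\frac3{4s_m},\qquad M(x):=\frac{K(y_2+x)^{k+1}}x,\qquad
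Q:=\frac{K(1-s_m\tau_2^2)^{k+1}}{2\tau_2}.
\]

\begin{lem}[The tail]\label{lem:tail}
We have $\mathcal T\le Q$ and $\mathcal T\le K(1-\mu\tau_2)^{k+1}/\tau_2$.
Moreover, for every $\eta_*\ge\eta$,
\[
\mathcal T\le\eta\max\{M(x_2),M(\eta_*\tau_2)\}.
\]
\end{lem}

\begin{proof}
We may assume $T>b_2$. By the arithmetic--geometric mean inequality,
$|F(\tau)|\le(1-2\mu\tau+s\tau^2)^k$. This bound decreases on $[0,T]$, and
for $0<b<T$,
\[
1-2\mu b+sb^2=(1-\mu b)-sb(T-b)=(1-sb^2)-2sb(T-b).
\]
For $\alpha,\beta>0$ and $0\le x\le\alpha/\beta$, we have
\[
nx(\alpha-\beta x)^k\le\frac{nk^k}{(k+1)^{k+1}}\frac{\alpha^{k+1}}\beta
\le\frac{3\alpha^{k+1}}{4\beta}.
\]
Indeed, the logarithm of the constant is
$\log2-1+\sum_{j\ge1}\bigl(\frac1{j(j+1)}-\frac1{j2^j}\bigr)(k+1)^{-j}$, so
the constant decreases with $k$, and it is less than $0.744$ at $k=3/2$.
Consequently,
\begin{equation}\label{eq:tail}
n\int_b^T|F|\dd\tau\le
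K\min\Bigl\{\frac{(1-\mu b)^{k+1}}b,\frac{(1-s_mb^2)^{k+1}}{2b}\Bigr\}.
\end{equation}
The choice $b=\tau_2\le b_2$ proves the first two bounds.

The second bound equals $\eta M(\eta\tau_2)$. As $(y_2+x)^{k+1}$ is convex,
the maximum of $M$ on an interval is attained at an endpoint. This proves the
last assertion if $\eta\tau_2\ge x_2$. Otherwise, let
$\theta=(1-b_2)/y_2<1$. Then $\eta b_2=\theta^2x_2$ and
$1-\mu b_2=\theta y_2+\theta^2x_2$. Since $k+1\ge2$, the choice $b=b_2$ in
\eqref{eq:tail} gives $\mathcal T\le\eta M(x_2)$.
\end{proof}

\subsection{Comparison of the bounds}

\begin{lem}[A lower bound for large $s$]\label{lem:large}
If $\mu<1$ and $s\ge s_m$, then $\Rea Z>2n/3$ or $T\Rea Z>1$.
\end{lem}

\begin{proof}
Write $G=T\Rea Z=n\int_0^T\Rea F\dd\tau$, and note that $T\ge\mu$.

Suppose first that $T\le b_1$. Then $G\ge\Psi(T)$ by Lemma~\ref{lem:pick},
\eqref{eq:L} and \eqref{eq:b}. If $T\ge3/(2n)$, Lemma~\ref{lem:initial}
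gives $G>1$. If $0<T<3/(2n)$, the same lemma and concavity give
$\Rea Z\ge\frac{2n}3\Psi(\frac3{2n})>2n/3$. If $T=0$, then $Z=n$.

From now on, let $T>b_1$. Lemmas~\ref{lem:pick} and~\ref{lem:initial} give
\begin{equation}\label{eq:budget}
G\ge1+g_m\eta-\mathcal T .
\end{equation}

\emph{Case 1: $3\le m\le10$.}
Take $\eta_*$ from Table~\ref{tab:constants}. Whether $\eta\le\eta_*$ or
$\eta\ge\eta_*$, Lemma~\ref{lem:tail} bounds $\mathcal T/\eta$ by the largest
of $M(x_2)$, $M(\eta_*\tau_2)$ and $Q/\eta_*$. All three are less than $g_m$,
so $G>1$.

\begin{table}[htbp]
\centering\small
\caption{The constants in Case~1. The columns $M(x_2)$, $M(\eta_*\tau_2)$ and
$Q/\eta_*$ contain upper bounds, and the column $g_m$ contains lower bounds.}
\label{tab:constants}
\begin{tabular}{@{}cccccccc@{}}
\toprule
$m$&$\tau_1\approx$&$\tau_2\approx$&$\eta_*$&$M(x_2)$&$M(\eta_*\tau_2)$
&$Q/\eta_*$&$g_m$\\
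\midrule
3&0.6976&0.8057&0.21&0.44&0.45&0.45&0.52\\
4&0.6273&0.7376&0.32&0.51&0.58&0.57&0.59\\
5&0.5742&0.6830&0.35&0.50&0.59&0.59&0.65\\
6&0.5324&0.6384&0.38&0.49&0.60&0.60&0.69\\
7&0.4985&0.6013&0.40&0.48&0.61&0.63&0.72\\
8&0.4703&0.5699&0.43&0.46&0.63&0.63&0.75\\
9&0.4464&0.5428&0.45&0.44&0.64&0.64&0.77\\
10&0.4258&0.5192&0.47&0.42&0.65&0.65&0.79\\
\bottomrule
\end{tabular}
\end{table}

In the remaining cases $m\ge11$, so $K=1$ and $\tau_2<1/2$. The inequality
$x/(1-\ee^{-x})\le1+x/2+x^2/12$, applied at $x=\pi/m$, gives
\begin{equation}\label{eq:tau}
(k+1)\tau_2^2\ge\pi/2 .
\end{equation}
We shall also use
\begin{equation}\label{eq:nu}
\frac{(1-\nu\tau_2)^{k+1}}{\tau_2}\le0.208\,\frac{1-\nu^2}\nu,
\qquad \tau_2\le\nu\le\frac12 .
\end{equation}
By Bernoulli's inequality, the left side is at most the value at $t=\tau_2$
of $t^{-1}(\ee^{-\pi/2}(1-t^2))^{\nu/t}$. For $0<t\le\nu$, the logarithmic
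derivative of this function is at least
\[
\frac\nu{t^2}\Bigl(\frac\pi2-1+t^2-\frac{2t^2}{1-t^2}\Bigr)>0 .
\]
Its value at $t=\nu$ gives \eqref{eq:nu}, since $\ee^{-\pi/2}<0.208$.

\emph{Case 2: $m\ge11$ and $\mu\ge1/2$.}
Take $\eta_*=1/2$. By \eqref{eq:nu} with $\nu=1/2$, we have
$M(\tau_2/2)\le0.624$. Also $7\tau_2^2/18\le x_2\le2\tau_2/9$. Using
\eqref{eq:tau} and $\log(1-x)\le-x-x^2/2$, we get
\[
M(x_2)\le\frac{18}{7\tau_2^2}\exp\Bigl(-\frac{1.22}{\tau_2}-0.47\Bigr)<0.57,
\]
since the middle expression increases for $\tau_2\le1/2$. Thus
$\mathcal T\le0.624\,\eta$.

Next, $x_1\ge2y_1^2/m$ and $y_1>0.59$. The inequality $2\log\cosh t\le t^2$
gives
\[
-\log y_1=\artanh\tau_1+\frac1m\ge\sqrt{\frac2m}+\frac1m .
\]
Hence
\[
y_1^n\Bigl(m+\frac{\tau_1}{x_1}\Bigr)\le my_1^{m-1}
\le\frac{m\,\ee^{-1-\sqrt{2m}}}{0.59}<0.07 .
\]
So $g_m>0.77$, and \eqref{eq:budget} gives $G>1$.

\emph{Case 3: $m\ge11$ and $\mu\le1/2$.}
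Put $\nu=\max\{\mu,\tau_2\}\le1/2$. We claim that
$\mathcal T\le0.208(1-\nu^2)/\nu$. If $\mu\ge\tau_2$, this follows from
Lemma~\ref{lem:tail} and \eqref{eq:nu}. Otherwise, \eqref{eq:tau} gives
$\mathcal T\le Q\le\ee^{-3\pi/8}/(2\nu)<0.154/\nu$, which suffices.

Let $\ell(\tau)=(1-\tau)^{(1+\nu)/2}(1+\tau)^{(1-\nu)/2}$, so that
$L\ge\ell^m$. For $\tau\le\nu$ we have $\ell\le1-\nu\tau\le1-\tau^2$, and
hence $\ell'=-(\nu+\tau)\ell/(1-\tau^2)\ge-(\nu+\tau)$. Thus
$\ell\ge1-1.4\,\nu\tau$ on $[0,0.79\,\tau_2]$. Concavity of $1-\ee^{-x}$
gives $\tau_1\ge\sqrt{2/\pi}\,\tau_2>0.79\,\tau_2$. Also $n\tau_2^2>2.89$ by
\eqref{eq:tau}. Therefore Lemma~\ref{lem:pick} yields
\[
G\ge n\int_0^{0.79\tau_2}(1-1.4\,\nu\tau)^m\dd\tau-\mathcal T
\ge\frac{1-\ee^{-1.106\,n\tau_2^2}}{1.4\,\nu}-\mathcal T
\ge\frac{0.685-0.208(1-\nu^2)}\nu .
\]
The last expression exceeds one for $0<\nu\le1/2$.
\end{proof}

\section{Exclusion of the necessary inequalities}\label{sec:end}

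\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $d=\min_{p'(\zeta)=0}|a-\zeta|$. For $p(z)=(z-b)^n-c$, both $d$ and
$\sigma_r(p)$ equal $|c|^{1/n}$. Since $\sigma_{3/2}\le\sigma_r$, it remains
to show that $\sigma_{3/2}(p)\le d$ forces $p$ to have this form, up to a
constant factor. This is clear if $d=0$ or $n=2$.

For $n=3$, we have $d\le\sigma_1(p)$ by \cite[Section~4]{KPPSS11}, so
$\sigma_1(p)=\sigma_{3/2}(p)$. The zeros are then equidistant from the centre
that defines $\sigma_{3/2}(p)$. By minimality this centre is their centroid,
so they form an equilateral triangle.

Now let $n\ge4$ and $d>0$. Normalize as in Section~\ref{sec:notation}, so that
$d=1$ and $\sigma\le1$. Lemma~\ref{lem:middle} gives $s>s_m$. By
\eqref{eq:second}, $|Z|<2.66$ if $n=4$, and $|Z|<\ee/\sqrt{0.69}<3.28$ if
$n\ge5$. In both cases $|Z|<2n/3$. By \eqref{eq:first},
\[
T|Z|\le\lambda(s)^{4/3}s^{-1/2}\le1 .
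\]
The last inequality is immediate for $s\ge3/4$. For $0.69\le s\le3/4$, it
follows from $\lambda(s)^{4/3}\le(3/4)^{2/3}<\sqrt{0.69}$.

Neither alternative of Lemma~\ref{lem:large} holds, and so $\mu=1$. By
\eqref{eq:normal}, every $q_j$ equals one. Hence $p'(z)=n(z-a+1)^m$ and
$p(z)=(z-a+1)^n-1$.
\end{proof}

\end{document}
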